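\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Hom}{Hom}
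\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\add}{add}

\begin{document}

\title{Multigraded linear series of tilting bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A globally generated tilting bundle $E$ on $Y$ with a trivial summand determines a morphism from $Y$ to a fine moduli space $\cM(E)$ of cyclic modules over $\End(E)$. Craw, Ito and Karmazyn proved that this is an isomorphism for the reconstruction bundle on the minimal resolution of a quotient surface singularity. We show that the isomorphism property passes up towers of fibrations, and we deduce Green's conjecture that it holds for every Grassmannian and every quiver flag variety. We then show that it does not hold for all tilting bundles. We construct a smooth projective toric threefold, and a crepant resolution of a Gorenstein affine toric fourfold, for which $\cM(E)$ is disconnected. Both dimensions are the smallest possible.
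\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A tilting bundle stores the derived category of a variety in one noncommutative algebra, and one would like to recover the variety as a moduli space of modules over that algebra. For a globally generated bundle there is a preferred candidate, the multigraded linear series of Craw--Ito--Karmazyn~\cite{CIK}. We extend their reconstruction theorem to large classes of varieties of arbitrary dimension, and we find the dimensions in which reconstruction holds for every tilting bundle.

\subsection*{Reconstruction from a tilting bundle}
Let $Y$ be projective over an affine scheme of finite type. By a \emph{framed bundle} on $Y$ we mean a globally generated vector bundle with a decomposition $E=\bigoplus_{0\leq i\leq n}E_i$ in which $E_0=\cO_Y$. Write $A=\End(E)$, let $e_i\in A$ be the idempotent of $E_i$, and set $\vv=(\rk E_i)$. An $A$-module is \emph{$0$-generated} if it is a quotient of $Ae_0$. The \emph{multigraded linear series} $\cM(E)$ is King's fine moduli space of $0$-generated $A$-modules of dimension vector $\vv$, and the fibres of $E$ define a morphism
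\[
f\colon Y\longrightarrow\cM(E);
\]
see \cite[Section~2]{CIK}. We say that $E$ \emph{reconstructs} $Y$ if $f$ is an isomorphism.

When $Y$ is smooth and $E$ is tilting, an argument of Bergman--Proudfoot~\cite{BP} identifies $Y$ with a connected component of $\cM(E)$, so the question is whether there are other components. There are none for the reconstruction bundle on the minimal resolution of $\mathbb{A}^2_\kk/G$, where $G\subset\GL(2,\kk)$ is finite and small \cite[Theorem~1.2]{CIK}. Karmazyn~\cite{Kar} proved reconstruction for Van den Bergh's tilting bundle on a rational contraction with fibres of dimension at most one. The method of Bridgeland--King--Reid~\cite[Section~8]{BKR} rules out other components for noncommutative crepant resolutions (NCCRs) in dimension three; see \cite{VdB} and \cite[Proposition~A.3]{CIK}. In higher dimensions, Craw--Green~\cite{CG} treated toric quiver flag varieties, and Green~\cite{Gre} treated Kapranov's bundle on $\Gr(n,2)$. Green conjectured that the same result holds for every Grassmannian, and more generally for every quiver flag variety \cite[Section~1]{Gre}.

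\subsection*{Fibrations and quiver flag varieties}
Our first result computes a multigraded linear series locally over the base of a fibration. It needs no smoothness assumption and no bound on the dimension of the fibres.

\begin{theorem}\label{thm:fibration}
Let $F$ be a framed tilting bundle that reconstructs $B$, and let $\pi\colon Y\to B$ be projective with $\pi_*\cO_Y=\cO_B$. Let $G$ be a framed bundle on $Y$ such that $E:=\bigoplus_{i,k}\pi^*F_i\otimes G_k$ satisfies $\Ext^{>0}(E,E)=0$. Then for each affine open $U\subseteq B$ there is an isomorphism
\[
\cM(E)\times_BU\cong\cM\big(G|_{\pi^{-1}(U)}\big)
\]
compatible with the morphisms from $\pi^{-1}(U)$. In particular, $E$ reconstructs $Y$ if $G$ reconstructs $\pi^{-1}(U)$ for all $U$ in an affine open cover of $B$.
\end{theorem}

Each quiver flag variety carries a tilting bundle built from Schur powers of its tautological bundles \cite[Theorem~4.5]{Cra}. On a Grassmannian it is Kapranov's bundle \cite{Kap}.

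\begin{corollary}\label{cor:flag}
\leavevmode
\begin{enumerate}
\item[(i)] Every quiver flag variety is reconstructed by this tilting bundle.
\item[(ii)] If $B$ is reconstructed by a framed tilting bundle, then so is the Grassmann bundle of any vector bundle on $B$.
\end{enumerate}
\end{corollary}

Part (i) proves both of Green's conjectures. Part (ii) extends \cite[Theorem~1.2(i)]{CIK} from the minimal resolution of $\mathbb{A}^2_\kk/G$ to every tower of Grassmann bundles over it.

\subsection*{Extra components}
These results suggest that every framed tilting bundle on a smooth variety should reconstruct it. We show that this is false, even when the summands form a basis of the Grothendieck group, so that every module in $\cM(E)$ has the numerical class of a point.

\begin{theorem}\label{thm:threefold}
There is a smooth projective toric threefold $Y$ with a framed tilting bundle $E$, whose summands $E_i$ are indecomposable and form a basis of $K(Y)$, such that $\cM(E)$ is disconnected.
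\end{theorem}

The threefold is the blow-up of one curve in the product of $\PP^1$ and the del Pezzo surface of degree six. The same example shows that the connectedness theorem for NCCRs does not extend beyond dimension three.

\begin{theorem}\label{thm:fourfold}
Let $\rho\colon X\to Y$ be the total space of the canonical bundle of this threefold. Then $X$ is a projective crepant resolution of a Gorenstein affine toric fourfold $\Spec R$, the bundle $\rho^*E$ is tilting, and $\End(\rho^*E)$ is an NCCR of $R$. The moduli space $\cM(\rho^*E)$ is disconnected.
\end{theorem}

Combining these examples with the argument of \cite{BKR} gives the exact range of dimensions.

\begin{corollary}\label{cor:sharp}
Fix $d\geq1$, and consider framed tilting bundles whose summands generate the Grothendieck group.
\begin{enumerate}
\item[(i)] Every such bundle on every smooth projective variety of dimension $d$ reconstructs the variety if and only if $d\leq2$.
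\item[(ii)] Every such bundle on every projective crepant resolution of a normal Gorenstein affine variety of dimension $d$ reconstructs the resolution if and only if $d\leq3$.
\end{enumerate}
\end{corollary}

We do not describe the extra components completely. We also do not know whether they can occur when the $E_i$ are line bundles, or when they form an exceptional collection.

\subsection*{Main tools}
We obtain an extra module from a fibre of $E$ by removing a submodule and inserting a different module with the same dimension vector (Lemma~\ref{lem:exchange}). The two modules are non-isomorphic regular representations of the Kronecker quiver. This idea was suggested by examples of modules that have only scalar endomorphisms but are stable for no parameter, such as that of Ringel recorded in \cite{CKW}.

To find a tilting bundle for which the exchange is possible, we add summands one at a time (Lemma~\ref{lem:add}). The procedure is the gluing of silting objects of Liu--Vit\'oria--Yang~\cite{LVY}, which is closely related to the universal extensions of Hille--Perling~\cite{HP}. Bakhtary~\cite[Theorem~3.1]{Bak} characterised when the glued object is a vector bundle. We need a variant that also gives global generation.

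\subsection*{Notation}
The field $\kk$ is algebraically closed of characteristic zero, and $y$ always denotes a closed point. We write $D^b(Y)$ for the bounded derived category of coherent sheaves. In a semiorthogonal decomposition $\langle\cA,\cB\rangle$ we have $\RHom(\cB,\cA)=0$, and $\Delta^\perp$ consists of the objects $\cF$ with $\RHom(\Delta,\cF)=0$. If $E$ is tilting then so is $E^\vee$, and
\[
\Phi(-):=\RG(E\otimes-)\colon D^b(Y)\longrightarrow D^b(A)
\]
is an equivalence \cite[Theorem~7.6]{HV}. It sends $\cO_Y$ to $Ae_0$, and $\cO_y$ to the module corresponding to $f(y)$.

\section{Multigraded linear series in a fibration}
In this section we prove Theorem~\ref{thm:fibration} and Corollary~\ref{cor:flag} using the functor of points. A morphism $S\to\cM(E)$ is a quotient $Ae_0\otimes\cO_S\to T$ of $A\otimes\cO_S$-modules such that $e_iT$ is locally free of rank $\rk E_i$ for all $i$. The action of $e_0Ae_0=H^0(\cO_Y)$ on $e_0T=\cO_S$ defines a morphism $S\to\Spec H^0(\cO_Y)$. Since $H^0(\cO_Y)$ is central in $A$, it acts on all of $T$ through this morphism.

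\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
Put $\Lambda=\End(F)$ and $\cB=\pi_*\mathcal{E}nd(G)$, so that $A=\Hom(F,F\otimes\cB)$. Let $\epsilon_k$ be the idempotent of $G_k$. Then $\epsilon_0A\epsilon_0=\Lambda$ and $\cB\epsilon_0=\pi_*G$. By assumption, the complex $\cV=F\otimes\mathbf{R}\pi_*\mathcal{E}nd(G)$ satisfies $\RHom(F,\cV)=A$. As $F$ is tilting, this gives $\cV\cong A\otimes^{\mathbf{L}}_\Lambda F$. In degree zero we obtain isomorphisms of $A$-modules
\begin{equation}\label{eq:evaluation}
A\otimes_\Lambda F\cong F\otimes\cB,\qquad A\epsilon_0\otimes_\Lambda F\cong F\otimes\pi_*G.
\end{equation}

Let $T$ be an $S$-point of $\cM(E)$. Then $\epsilon_0T$ is an $S$-point of $\cM(F)=B$, so $\epsilon_0T=b^*F$ for a unique $b\colon S\to B$. This defines the morphism $\cM(E)\to B$. By \eqref{eq:evaluation}, the action of $A$ gives a surjection
\begin{equation}\label{eq:quotient}
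b^*F\otimes b^*\pi_*G=A\epsilon_0\otimes_\Lambda\epsilon_0T\longrightarrow T.
\end{equation}
Conversely, $F\otimes\pi_*G$ is globally generated by \eqref{eq:evaluation}. Thus every quotient $A$-module of $b^*F\otimes b^*\pi_*G$ with locally free components of the correct ranks is an $S$-point of $\cM(E)$ over $b$.

Restricting \eqref{eq:quotient} to the summand $F_0=\cO_B$ gives a quotient $N=b^*\pi_*G/K$, where $\epsilon_kN$ is locally free of rank $\rk G_k$. The kernel of \eqref{eq:quotient} is stable under $\Hom(F_0,F)\subseteq\Lambda$, and $F$ is globally generated, so the kernel contains $b^*F\otimes K$. Comparing ranks gives $T=b^*F\otimes N$.

If $K$ is stable under $b^*\cB$, then $b^*F\otimes K$ is stable under $A$. The converse also holds, because the evaluation map $\Hom(F,F_0\otimes\cB)\otimes F\to\cB$ is surjective by \eqref{eq:evaluation}. Therefore the $S$-points of $\cM(E)$ over $b$ are the quotient $b^*\cB$-modules $N$ of $b^*\cB\epsilon_0$ with $\epsilon_kN$ locally free of rank $\rk G_k$. When $b$ factors through $U$, these are the $S$-points of $\cM(G|_{\pi^{-1}(U)})$ over $b$. The quotient $E$ corresponds to the quotient $G$, which gives the compatibility.
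\end{proof}

We now treat the fibres. Write $\Sch^\lambda$ for the Schur functor of a partition $\lambda$.

\begin{proposition}\label{prop:grass}
Let $V$ be a free sheaf of rank $s$ on an affine scheme $U$, let $0<r<s$, and let $W$ be the tautological quotient bundle of rank $r$ on $Y=\Gr(V,r)$. Let $G=\bigoplus_\lambda\Sch^\lambda W$, where $\lambda$ runs over a finite set of partitions with at most $r$ rows that contains $\emptyset$ and $(1)$. Then $G$ reconstructs $Y$.
\end{proposition}

\begin{proof}
By the Borel--Weil theorem, $H^0(\Sch^\lambda W)=\Sch^\lambda H^0(V)$. An $S$-point of $\cM(G)$ over $b\colon S\to U$ therefore consists of quotients $N_\lambda$ of $b^*\Sch^\lambda V$. The quotient $N_{(1)}=b^*V/K$ defines a morphism $g\colon S\to Y$.

The functor $\Sch^\lambda$ is a direct summand of the $m$th tensor power, where $m=|\lambda|$. Hence the kernel of $b^*\Sch^\lambda V\to\Sch^\lambda N_{(1)}$ is generated by the images of tensors $v_1\otimes\dots\otimes v_m$ in which one $v_j$ is a local section of $K$ and the others lie in $H^0(V)$. Tensoring with the $v_i$ for $i\neq j$ defines a homomorphism $W\to W^{\otimes m}\to\Sch^\lambda W$. This is an element of $\End(G)$, and it sends $v_j$ to the image in question. That image therefore vanishes in $N_\lambda$. So $N_\lambda$ is a quotient of $\Sch^\lambda N_{(1)}=g^*\Sch^\lambda W$, and the two are equal because their ranks agree. Thus the given point is $f\circ g$, and $g$ is unique with this property.
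\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flag}]
For a Grassmann bundle $\pi\colon\Gr(\cV,r)\to B$ with $\rk\cV=s>r$, let $G$ be the sum of the $\Sch^\lambda W$ for which $\lambda$ has at most $r$ rows and $s-r$ columns.

A quiver flag variety is the top of a tower of Grassmann bundles $Y_\ell\to\dots\to Y_0=\Spec\kk$, and each $Y_i$ is again a quiver flag variety. Its framed tilting bundle is $\pi^*F\otimes G$, where $F$ is that of $Y_{i-1}$ \cite[Theorems~3.3 and~4.5]{Cra}. So (i) follows by induction from Theorem~\ref{thm:fibration} and Proposition~\ref{prop:grass}.

For (ii), let $F$ reconstruct $B$. By \cite{Kap}, the complex $\mathbf{R}\pi_*\mathcal{H}om(\Sch^\lambda W,\Sch^\mu W)$ is $\cO_B$ if $\lambda=\mu$, and otherwise it is a possibly empty sum of Schur powers of $\cV$ of positive degree. After twisting $\cV$ by a sufficiently ample line bundle, $G$ is globally generated and $E=\pi^*F\otimes G$ has no higher self-extensions. If $\RHom(E,\cF)=0$ then $\mathbf{R}\pi_*(G^\vee\otimes\cF)=0$. This forces $\cF=0$, since $G$ is a generator locally over $B$. So $E$ is tilting, and we conclude as before.
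\end{proof}

\section{Adding summands and exchanging submodules}
This section provides the two general tools for our examples. Let $Y$ be a smooth projective variety of dimension $d$. For a framed bundle $E$, set
\[
\cN(E):=\{\cF\in D^b(Y)\mid\RG(E\otimes\cF)=0\}.
\]
We call $E$ \emph{partial tilting} if $\Ext^{>0}(E,E)=0$ and the thick subcategory $\langle E^\vee\rangle$ is generated by an exceptional collection. In this case $D^b(Y)=\langle\cN(E),\langle E^\vee\rangle\rangle$, and $E$ is tilting if $\cN(E)=0$.

\begin{definition}
A \emph{dual pair} in a triangulated subcategory $\cN\subseteq D^b(Y)$ is a pair of objects $(\Delta,\nabla)$ of $\cN$ such that $\Delta$ is exceptional, $\RHom(\Delta,\nabla)=\kk$ and $\RHom(\cN\cap\Delta^\perp,\nabla)=0$.
\end{definition}

For $\cF\in\cN$, the cone of the evaluation map $\RHom(\Delta,\cF)\otimes\Delta\to\cF$ lies in $\cN\cap\Delta^\perp$. Hence
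\begin{equation}\label{eq:dual}
\RHom(\Delta,\cF)\cong\RHom(\cF,\nabla)^*\qquad\text{for }\cF\in\cN.
\end{equation}

\begin{lemma}\label{lem:add}
Let $E$ be a framed partial tilting bundle, and let $(\Delta,\nabla)$ be a dual pair in $\cN(E)$ such that
\[
\Ext^{<0}(\Delta,\cO_y)=0\quad\text{and}\quad\Ext^{\geq d}(\nabla,\cO_y)=0\qquad\text{for all }y\in Y.
\]
Then there is a globally generated bundle $E'$ such that $E\oplus E'$ is partial tilting and $\cN(E\oplus E')=\cN(E)\cap\Delta^\perp$. Moreover:
\begin{enumerate}
\item[(i)] $(E')^\vee$ is an iterated extension of $\Delta$ and objects $E^\vee[k]$ with $k\geq0$; and
\item[(ii)] if $H^{>0}(E\otimes\cF)=0$, then $H^k(E'\otimes\cF)\cong\Ext^{-k}(\cF,\nabla)^*$ for all $k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=E^\vee$, and start with $P'=\Delta$. If $k>0$ is the largest integer with $\Ext^k(P',P)\neq0$, replace $P'$ by the fibre of the universal map $P'\to\Ext^k(P',P)^*\otimes P[k]$. Since $\Ext^{>0}(P,P)=0$, the new object satisfies $\Ext^{\geq k}(P',P)=0$. After finitely many steps we obtain a triangle
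\[
C\longrightarrow P'\longrightarrow\Delta
\]
in which $\Ext^{>0}(P',P)=0$ and $C$ is an iterated extension of objects $P[k]$ with $k\geq0$. We have $\RHom(P,\Delta)=0$, so $\Ext^{>0}(P,P')=0$ and $\RHom(P',\Delta)=\RHom(\Delta,\Delta)=\kk$. Together with $\Ext^{>0}(P',C)=0$, this gives $\Ext^{>0}(P',P')=0$.

Suppose that $\Ext^{>0}(P,\cF)=0$, and take the triangle $\cF'\to\cF\to\cF''$ with $\cF'\in\langle P\rangle$ and $\cF''\in\cN(E)$. We have $\langle P\rangle\simeq K^b(\add P)$ and $\Ext^{>0}(P,\cF')=0$, so $\cF'$ is represented by a complex in $\add P$ concentrated in degrees $\leq0$. Thus $\Ext^{>0}(P',\cF')=0$. For $k>0$, equation \eqref{eq:dual} now gives
\begin{equation}\label{eq:formula}
\Ext^k(P',\cF)=\Ext^k(P',\cF'')=\Ext^k(\Delta,\cF'')=\Ext^{-k}(\cF'',\nabla)^*=\Ext^{-k}(\cF,\nabla)^*.
\end{equation}

This applies to the ideal sheaf $I_y$, because $E$ is globally generated and $H^{>0}(E)=0$. Since $\RHom(\cO_Y,\nabla)=0$, Serre duality gives
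\[
\Ext^k(P',I_y)=\Ext^{1-k}(\cO_y,\nabla)^*=\Ext^{d-1+k}(\nabla,\cO_y)=0\qquad\text{for }k>0.
\]
Also $\Ext^{>0}(P',\cO_Y)=0$. It follows that $\Ext^{>0}(P',\cO_y)=0$ and that $\Hom(P',\cO_Y)\to\Hom(P',\cO_y)$ is surjective. Finally $\Ext^{<0}(P',\cO_y)=0$, as this holds for both $C$ and $\Delta$. So $P'$ is a vector bundle, and $E':=(P')^\vee$ is globally generated. The remaining claims follow from $\langle P,P'\rangle=\langle P,\Delta\rangle$ and \eqref{eq:formula}.
\end{proof}

The second tool concerns only modules.

\begin{lemma}\label{lem:exchange}
Let $M$ be a $0$-generated $A$-module of dimension vector $\vv$. Let $N\subset M$ be a submodule, and let $N'$ be a module with the same dimension vector as $N$, such that $e_0N'=0$ and $\Ext^1(N,N')=0$. Suppose that some $w\in\Ext^1(M,N')$ has nonzero image in $\Ext^1(M,N'')$ for every nonzero quotient $N''$ of $N'$. Then there is a $0$-generated module of dimension vector $\vv$ that contains $N'$.
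\end{lemma}

\begin{proof}
Let $0\to N'\to\widetilde M\to M\to0$ represent $w$. The quotient $N''=\widetilde M/Ae_0\widetilde M$ is a quotient of $N'$, because $M$ is $0$-generated. The map $N'\to N''$ extends to $\widetilde M$, so the image of $w$ in $\Ext^1(M,N'')$ is zero. Thus $N''=0$, and $\widetilde M$ is $0$-generated. Since $\Ext^1(N,N')=0$, the inclusion $N\subset M$ lifts to $\widetilde M$. The module $\widetilde M/N$ has the required properties.
\end{proof}

\section{A toric threefold with an extra component}\label{sec:threefold}
We now prove Theorem~\ref{thm:threefold}. We start from a sum of eight line bundles, add six summands using Lemma~\ref{lem:add}, and then apply Lemma~\ref{lem:exchange}.

Let $\Sigma$ be the blow-up of $\PP^2$ at its three torus-fixed points. Let $h$ be the class of a line and $C_1,C_2,C_3$ the exceptional curves. Set
\[
h'=2h-C_1-C_2-C_3,\qquad u_i=h-C_i,\qquad\Gamma_i=h'-u_i.
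\]
The classes $h,h',u_i$ are nef, and $-K_\Sigma=h+h'=u_1+u_2+u_3$. The $\Gamma_i$ are the other three $(-1)$-curves. They are pairwise disjoint, and $\Gamma_i$ meets $C_j$ exactly when $i\neq j$. We have
\[
u_1\cdot\Gamma_1=h\cdot\Gamma_1=1,\qquad u_2\cdot\Gamma_1=u_3\cdot\Gamma_1=h'\cdot\Gamma_1=0.
\]

Let $Y_0=\PP^1\times\Sigma$, and let $\sigma\colon Y\to Y_0$ be the blow-up of the torus-invariant curve $\Gamma=\{0\}\times\Gamma_1$, with exceptional divisor $Z$. We write $(a;L)$ both for $\cO_{\PP^1}(a)\boxtimes\cO_\Sigma(L)$ and for its pullback to $Y$. Let $E^{(0)}$ be the direct sum of the globally generated line bundles
\begin{equation}\label{eq:E0}
(0;0),\ (1;0),\ (0;u_1),\ (1;u_1),\ (0;h),\ (0;u_1+u_3),\ (2;u_1+u_2),\ (2;u_1+h),
\end{equation}
which we denote in this order by $(a_j;L_j)$. Set
\[
J_1^0=(-1;-2u_1-u_2),\quad J_2^0=(-1;-u_1-h'),\quad J_3^0=(-3;-u_1-h),\quad J_4^0=(-3;-u_1-u_2).
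\]

\begin{lemma}\label{lem:start}
On $Y_0$, the bundle $E^{(0)}$ is partial tilting, and $(J_1^0,\dots,J_4^0)$ is an exceptional collection that generates $\cN(E^{(0)})$.
\end{lemma}

\begin{proof}
We use two full exceptional collections of line bundles on $\Sigma$:
\begin{gather}
(-2u_1-u_2,\ -u_1-h',\ -u_1-h,\ -u_1-u_2,\ -u_1,\ 0),\label{eq:first}\\
(-u_1-h,\ -u_1-u_2,\ -u_1-u_3,\ -h,\ -u_1,\ 0).\label{eq:second}
\end{gather}
Each has the form $(L,L+C,L+C',\dots)$ for disjoint $(-1)$-curves $C,C'$. Deleting the second and third terms leaves a standard full collection on the surface obtained by contracting $C$ and $C'$. For \eqref{eq:first} we contract $C_3,\Gamma_3$ to obtain $\PP^1\times\PP^1$, and for \eqref{eq:second} we contract $C_2,C_3$ to obtain $\mathbb{F}_1$. So both are full exceptional collections by Orlov's blow-up formula \cite{Orl}. The collection \eqref{eq:second} is strong, since each later term minus an earlier one is nef, a $(-1)$-curve, or the acyclic class $u_2-u_3$.

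The $-L_j$ are the terms of \eqref{eq:second}, and $a_j-a_i\geq-1$ for $j>i$. By the K\"unneth formula, \eqref{eq:E0} is a strong exceptional collection. The $J_i^0$ form an exceptional collection by \eqref{eq:first}. For $i=1,2$, the bundle $(a_j;L_j)\otimes J_i^0$ is acyclic because of the factor $\cO_{\PP^1}(-1)$ if $a_j=0$, and by \eqref{eq:first} otherwise. For $i=3,4$, it is acyclic because of the factor $\cO_{\PP^1}(-1)$ if $a_j=2$, and by \eqref{eq:second} otherwise. Thus $J_i^0\in\cN(E^{(0)})$.

The subcategory generated by $(E^{(0)})^\vee$ and the $J_i^0$ contains $(a;L)$ for two consecutive values of $a$, and hence for all $a$, when $L$ is one of $0,-u_1,-u_1-u_2,-u_1-h$. It therefore contains $\cO(-1)\boxtimes D^b(\Sigma)$ by \eqref{eq:first}, and $\cO\boxtimes D^b(\Sigma)$ by \eqref{eq:second}. So it is all of $D^b(Y_0)$.
\end{proof}

From now on we work on $Y$. For $k=0,1$, put $O_k=\cO_Z(Z)\otimes\sigma^*\cO_\Gamma(k-2)$. By Orlov's formula, $E^{(0)}$ is partial tilting on $Y$, with
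\[
\cN(E^{(0)})=\langle O_0,O_1,J_1^0,\dots,J_4^0\rangle,\qquad\RHom(O_0,O_1)=H^0(\cO_\Gamma(1))=\kk^2.
\]
If $L$ is the pullback of a line bundle of degree $e$ on $\Gamma$, then
\begin{equation}\label{eq:orlov}
\begin{aligned}
\RHom(O_k,L)&=\RG(\cO_\Gamma(e+2-k))[-1],&\quad\RHom(O_k,L(Z))&=0,\\
\RHom(L(Z),O_k)&=\RG(\cO_\Gamma(k-2-e)),&\RHom(L,O_k)&=0.
\end{aligned}
\end{equation}
The bundles $J_1^0,\dots,J_4^0$ have degrees $-2,-1,-2,-1$ on $\Gamma$. Their left mutations through $O_1$ are therefore
\[
J_1=J_1^0,\qquad J_2=J_2^0(Z),\qquad J_3=J_3^0,\qquad J_4=J_4^0(Z).
\]
For $\cA:=\langle J_1,\dots,J_4\rangle$, we obtain $\cN(E^{(0)})=\langle O_0,\cA,O_1\rangle$. By \eqref{eq:orlov},
\begin{equation}\label{eq:table}
\RHom(O_0,J_i)=\begin{cases}\kk[-1]&i=1,3\\0&i=2,4,\end{cases}\qquad
\RHom(J_i,O_1)=\begin{cases}0&i=1,3\\\kk&i=2,4.\end{cases}
\end{equation}

\begin{lemma}\label{lem:quiver}
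Set $(P_1,P_2,P_3,P_4)=(J_1,J_2,J_3[1],J_4[1])$. The functor $\cF\mapsto(\RHom(P_i,\cF))_i$ identifies $\cA$ with the bounded derived category of representations of the quiver without relations whose arrows are
\[
4\xrightarrow{\ \beta\ }2\xrightarrow{\ \alpha\ }1,\qquad4\xrightarrow{\ \delta\ }3\xrightarrow{\ \gamma\ }1.
\]
\end{lemma}

\begin{proof}
Mutation preserves morphisms between the $J_i^0$, so we may compute on $Y_0$. The line bundles $J_j^0\otimes(J_i^0)^{-1}$ for $i<j$ are as follows:
\[
\begin{array}{c|cccccc}
(i,j)&(1,2)&(3,4)&(1,3)&(2,4)&(1,4)&(2,3)\\\hline
&(0;C_3)&(0;C_2)&(-2;\Gamma_3)&(-2;\Gamma_2)&(-2;u_1)&(-2;h'-h).
\end{array}
\]
Their cohomology is $\kk$, $\kk$, $\kk[-1]$, $\kk[-1]$, $\kk^2[-1]$ and $0$ respectively. The two composites from $P_1$ to $P_4$ are linearly independent, because $C_3+\Gamma_2$ and $C_2+\Gamma_3$ are distinct members of $|u_1|$. So $\bigoplus P_i$ is a tilting object of $\cA$ with the stated endomorphism algebra.
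\end{proof}

We regard representations of this quiver as objects of $\cA$. The $P_i$ are the indecomposable projectives, and we write $S_i$ for the simples. Their projective resolutions show that $S_1=J_1$ and $S_2=J_2/J_1$, and that there are exact sequences of sheaves
\begin{equation}\label{eq:simples}
0\to J_3\to S_3[-1]\to J_1\to0,\qquad0\to J_4/J_3\to S_4[-1]\to J_2\to0.
\end{equation}
In particular $S_1$, $S_2$, $S_3[-1]$ and $S_4[-1]$ are sheaves of homological dimension at most one. The Serre functor of $\cA$ is $\tau[1]$, where $\tau$ is the Auslander--Reiten translation, and
\begin{equation}\label{eq:tau}
\tau S_2=P_4/P_2,\qquad\tau S_3=\tau^{-1}S_3=P_4/P_3=(J_4/J_3)[1].
\end{equation}
Thus $\tau S_2[-1]$ is an extension of $J_2$ by $J_4$, and hence a vector bundle.

Let $i^*$ and $i^!$ be the left and right adjoints of the inclusion $\cA\subset D^b(Y)$. Since the $J_i$ are line bundles,
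\begin{equation}\label{eq:point}
i^!\cO_y=V_y\oplus V_y'[-1],
\end{equation}
where $V_y$ and $V_y'$ are representations of dimension vectors $(1,1,0,0)$ and $(0,0,1,1)$. The maps $J_1\to J_2$ and $J_3\to J_4$ vanish on the divisors $\sigma^*(\PP^1\times C_3)+Z$ and $\sigma^*(\PP^1\times C_2)+Z$. Therefore
\begin{equation}\label{eq:special}
V_y=S_1\oplus S_2\quad\text{and}\quad V_y'=S_3\oplus S_4\qquad\text{for }y\in Z.
\end{equation}
This is the purpose of the blow-up: on $Y_0$, the corresponding two divisors are disjoint.

Let $\cK=\cA\cap S_2^\perp\cap S_3^\perp$. It consists of the objects of $\cA$ on whose cohomology $\alpha$ and $\gamma$ are invertible. The representations in $\cK$ form an abelian category $\cK^\heartsuit$, closed under extensions and equivalent to the category of representations of the Kronecker quiver. Its simple objects are $S_4$ and the representation $S_*$ of dimension vector $(1,1,1,0)$. The object $S_*$ is projective in $\cK^\heartsuit$, and we write $P_*$ for the projective cover of $S_4$ in $\cK^\heartsuit$.

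Finally, let $\cU\subset D^b(Y)$ be the smallest class that is closed under extensions and $[1]$ and contains the sheaves
\begin{equation}\label{eq:generators}
(-a_j;-L_j),\quad J_1,\quad J_2,\quad J_4,\quad S_3[-1],\quad O_0,\quad O_1.
\end{equation}
By \eqref{eq:simples}, it contains $J_3[1]$. Hence it contains $J_4/J_3$, all the $P_i$, and all representations.

\begin{proposition}\label{prop:tilting}
Lemma~\ref{lem:add} can be applied six times in succession, starting from $E^{(0)}$, with the dual pairs
\[
\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\\hline
\Delta_j&O_1&\cone(O_0\to i^*O_0)&S_2&S_3[-1]&P_*&S_*\\
\nabla_j&\cone(i^!O_1\to O_1)&O_0[1]&\tau S_2[1]&\tau S_3&S_4&S_*.
\end{array}
\]
The resulting bundles $E^{(1)},\dots,E^{(6)}$ have duals in $\cU$. Moreover $\cN(E^{(0)}\oplus\dots\oplus E^{(4)})=\cK$, and $E^{(0)}\oplus\dots\oplus E^{(6)}$ is a framed tilting bundle.
\end{proposition}

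\begin{proof}
We first check that $(\Delta_j,\nabla_j)$ is a dual pair in $\cN_{j-1}$, where $\cN_0=\langle O_0,\cA,O_1\rangle$ and $\cN_j=\cN_{j-1}\cap\Delta_j^\perp$.

For $j=1$ we have $\cN_1=\langle O_0,\cA\rangle$. By construction $\RHom(\cA,\nabla_1)=0$ and $\RHom(O_1,\nabla_1)=\kk$, so we need $\RHom(O_0,\nabla_1)=0$. By \eqref{eq:table},
\begin{equation}\label{eq:O1}
i^!O_1=S_2\oplus S_4[-1],
\end{equation}
and \eqref{eq:table} and \eqref{eq:simples} give $\RHom(O_0,i^!O_1)=\kk^2$. It is therefore enough to show that the map $\Hom(O_0,i^!O_1)\to\Hom(O_0,O_1)=H^0(\cO_\Gamma(1))$ is surjective. Consider the composites
\[
O_0\cong J_1(Z)/J_1\subset J_2/J_1\to J_2|_Z\cong O_1,\qquad O_0\cong J_3(Z)/J_3\subset J_4/J_3\to J_4|_Z\cong O_1.
\]
They factor through objects of $\cA$, and hence through $i^!O_1$. They correspond to nonzero sections of $\cO_\Gamma(1)$ that vanish at the distinct points $\Gamma_1\cap C_3$ and $\Gamma_1\cap C_2$, so they form a basis.

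For $j=2$, the object $\Delta_2[-1]$ is the right mutation of $O_0$ through $\cA$. So $\Delta_2$ is exceptional, $\cN_2=\cA$, and $(\Delta_2,\nabla_2)$ is a dual pair. For $j=3,4$ we use Serre duality in $\cA$, noting that $S_3$ and $\tau S_3$ lie in $S_2^\perp$ because $\alpha$ is invertible on them. Thus $\cN_4=\cK$. The cases $j=5,6$ are immediate for the Kronecker quiver, and give $\cN_5=\langle S_*\rangle$ and $\cN_6=0$.

Next we show that every $\Delta_j$ lies in $\cU$. This is clear for $j\neq2$. Serre duality in $\cA$ and \eqref{eq:table} give $\tau i^*O_0[1]=S_1[1]\oplus S_3$, so by \eqref{eq:tau},
\[
i^*O_0=\tau^{-1}S_1\oplus J_4/J_3.
\]
Here $\tau^{-1}S_1$ is a representation, since $S_1$ is not injective. So $i^*O_0\in\cU$, and hence $\Delta_2\in\cU$. As $\cU$ is generated by sheaves, $\Ext^{<0}(\Delta_j,\cO_y)=0$ for all $j$ and $y$.

It remains to check that $\Ext^{\geq3}(\nabla_j,\cO_y)=0$. This vanishing holds for $\cF$ and $\cF[1]$ whenever $\cF$ is a sheaf of homological dimension at most one, and it is preserved by extensions. It therefore holds for all representations, for $\nabla_2$, and for $\nabla_1$ by \eqref{eq:O1}. It holds for $\nabla_3$ because $\nabla_3[-2]$ is a vector bundle. So Lemma~\ref{lem:add} applies at each step, and Lemma~\ref{lem:add}(i) shows that $(E^{(j)})^\vee\in\cU$.
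\end{proof}

Let $E=\bigoplus E_i$ be the sum of one copy of each indecomposable summand of $E^{(0)}\oplus\dots\oplus E^{(6)}$, with $E_0=\cO_Y$. This is a framed tilting bundle. Since $A$ is basic and has finite global dimension, the $E_i$ form a basis of $K(Y)$.

\begin{lemma}\label{lem:heart}
For $V\in\cK^\heartsuit$, the complex $\Phi(V)$ is a module with $e_0\Phi(V)=0$. Its submodules are the $\Phi(V')$ for the subobjects $V'$ of $V$ in $\cK^\heartsuit$.
\end{lemma}

\begin{proof}
We have $\RG(E^{(j)}\otimes V)=0$ for $j\leq4$. For $j=5,6$, both $\Delta_j$ and $\nabla_j$ are representations, so $\Ext^{<0}(\Delta_j,V)=\Ext^{<0}(V,\nabla_j)=0$. Applying Lemma~\ref{lem:add}(i) and (ii), first for $j=5$ and then for $j=6$, shows that $\RG(E^{(j)}\otimes V)$ is concentrated in degree zero. So $\Phi(V)$ is a module.

Every object of $\cK$ is a sum of shifts of objects of $\cK^\heartsuit$, so $\Phi(\cK^\heartsuit)$ consists of all the modules in $\Phi(\cK)$. These are the modules that vanish at each vertex $i$ for which $E_i$ is a summand of $E^{(0)}\oplus\dots\oplus E^{(4)}$. This class is closed under submodules and quotients, which gives the last claim.
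\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threefold}]
Let $N_\beta$ be the representation of dimension vector $(1,1,1,1)$ in which $\beta$ acts as zero and the other three arrows act as the identity. Define $N_\delta$ in the same way, with $\delta$ acting as zero. Both are non-split extensions of $S_4$ by $S_*$ in $\cK^\heartsuit$. They are non-isomorphic Kronecker representations of dimension vector $(1,1)$, so $\Ext^1(N_\beta,N_\delta)=0$.

Fix $y\in Z$. We apply Lemma~\ref{lem:exchange} to $M=\Phi(\cO_y)$, $N=\Phi(N_\beta)$ and $N'=\Phi(N_\delta)$.

There is a surjection $N_\beta\to S_2$, and $S_2$ is a summand of $i^!\cO_y$ by \eqref{eq:special}. By adjunction we obtain a map $N_\beta\to\cO_y$ whose restriction to $S_*$ is nonzero. By Lemma~\ref{lem:heart}, the only proper nonzero submodule of $N$ is $\Phi(S_*)$. So $N\to M$ is injective.

Serre duality on $Y$ and in $\cA$ gives $i^*\cO_y=\tau^{-1}i^!\cO_y[2]$. By \eqref{eq:point} and \eqref{eq:special}, this has $\tau^{-1}S_3[1]$ as a summand. The representation $\tau^{-1}S_3=P_4/P_3$ has dimension vector $(1,1,0,1)$. It embeds in $N_\delta$, and the composite $\tau^{-1}S_3\to N_\delta\to S_4$ is nonzero. By adjunction we obtain a class $w\in\Ext^1(\cO_y,N_\delta)$ with nonzero image in $\Ext^1(\cO_y,S_4)$. By Lemma~\ref{lem:heart}, the only proper nonzero quotient of $N'$ is $\Phi(S_4)$.

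Lemma~\ref{lem:exchange} now gives a $0$-generated module $Q$ of dimension vector $\vv$ that contains $\Phi(N_\delta)$. On the other hand, for every $y'\in Y$, equation \eqref{eq:point} gives
\[
\Hom\big(\Phi(N_\delta),\Phi(\cO_{y'})\big)=\Hom(N_\delta,V_{y'})=0,
\]
because $N_\delta$ is generated at the vertices $3$ and $4$, where $V_{y'}$ vanishes. So $Q$ does not lie in $f(Y)$. As $f(Y)$ is a connected component of $\cM(E)$ by Proposition~\ref{prop:low}(i), the space $\cM(E)$ is disconnected.
\end{proof}

\section{A noncommutative crepant resolution in dimension four}
We keep the notation of Section~\ref{sec:threefold}, and show that $E$ remains tilting on the total space of the canonical bundle. Write $K=K_\Sigma$, so that $\omega_Y^{-1}=(2;-K)(-Z)$. We will use that $\mathbf{R}\sigma_*\cO_Y(-Z)=I_\Gamma$, together with the exact sequence
\begin{equation}\label{eq:ideal}
0\longrightarrow(-1;0)\longrightarrow I_\Gamma\longrightarrow\cO_{\{0\}\times\Sigma}(-\Gamma_1)\longrightarrow0
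\end{equation}
on $Y_0$.

\begin{proposition}\label{prop:canonical}
We have $H^{>0}(E\otimes E^\vee\otimes\omega_Y^{-m})=0$ for all $m\geq0$.
\end{proposition}

\begin{proof}
It suffices to treat $m=1$. Indeed, every $\cF$ with $H^{>0}(E\otimes\cF)=0$ is represented by a bounded complex in $\add E^\vee$ concentrated in degrees $\leq0$. So the case $m=1$ shows that tensoring with $\omega_Y^{-1}$ preserves this class of objects.

Since $E^\vee$ is a summand of an object of $\cU$, it is enough to prove $H^{>0}(E\otimes\cF\otimes\omega_Y^{-1})=0$ for each sheaf $\cF$ in \eqref{eq:generators}. By Lemma~\ref{lem:add}(ii) and Serre duality, this follows from the two conditions
\[
\text{(a)}\ \ H^{>0}(E^{(0)}\otimes\cF\otimes\omega_Y^{-1})=0,\qquad\text{(b)}\ \ \Ext^{\geq4}(\nabla_j,\cF)=0\ \text{ for }1\leq j\leq6.
\]

\smallskip
\noindent\textsc{Step 1:} Condition (a). Let $(a;L)$ be a summand of $E^{(0)}$, so $a\geq0$ and $L$ is nef. By Kawamata--Viehweg vanishing, $H^{>0}(\Sigma,D)=0$ whenever $D-K$ is nef and big.

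Suppose first that $\cF=(-a';-L')$, where $a'\leq2$ and $L'$ is either one of the $L_j$ or $2u_1+u_2$. Put $D=L-L'-K$. By \eqref{eq:ideal}, it is enough that $D$ and $D-\Gamma_1$ have no higher cohomology. We have
\[
D-K=L+(-2K-L'),\qquad D-\Gamma_1-K=L+(h+2u_1+u_2+u_3-L').
\]
Both bracketed classes are nef and big. For the first, write $-2K$ as $h+h'+u_1+u_2+u_3$ or as $2(u_1+u_2+u_3)$. This proves (a) for the $(-a_j;-L_j)$, for $J_1$, and for $J':=(-2;-2u_1-u_2)$.

Next, $J_2\otimes\omega_Y^{-1}=(1;C_1)$ and $J_4\otimes\omega_Y^{-1}=(-1;u_3)$. Here (a) holds because $C_1-K=h+u_2+u_3$ and $u_3-K$ are nef and big. The sheaves $O_1\otimes\omega_Y^{-1}$ and $O_0\otimes\omega_Y^{-1}$ are the pullbacks to $Z$ of $\cO_\Gamma$ and $\cO_\Gamma(-1)$, so (a) holds for $O_1$ and $O_0$.

Finally, the first sequence in \eqref{eq:simples} is the pushout of the Euler sequence
\[
0\to(-3;-2u_1-u_2)\to(J')^{\oplus2}\to J_1\to0
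\]
along the inclusion of its first term in $J_3$, which vanishes on $\PP^1\times\Gamma_3$. So there is an exact sequence
\[
0\longrightarrow(J')^{\oplus2}\longrightarrow S_3[-1]\longrightarrow J_3|_{\PP^1\times\Gamma_3}\longrightarrow0.
\]
The surface $\PP^1\times\Gamma_3$ is disjoint from $\Gamma$, and $J_3\otimes\omega_Y^{-1}$ has bidegree $(-1,0)$ on it. This proves (a) for $S_3[-1]$.

\smallskip
\noindent\textsc{Step 2:} Condition (b). Each $\nabla_j$ is an iterated extension of $O_1$, of $O_0[1]$, and of objects $V$ and $V[1]$ for representations $V$. We have $\Ext^{\geq4}(O_1,\cF)=0$ since $\cF$ is a sheaf. We have $\Ext^{\geq3}(O_0,\cF)=0$ by \eqref{eq:orlov} and \eqref{eq:simples}, and because $\RHom(O_0,O_k)$ lies in degree zero.

It remains to prove $\Ext^{\geq3}(V,\cF)=0$. The vertex $4$ is a source, so $P_4$ does not occur in the first syzygy of $V$. It is therefore enough to show that
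\begin{equation}\label{eq:last}
\Ext^{\geq2}(P_i,\cF)=0\ \text{ for }i\leq3,\qquad\Ext^{\geq3}(P_4,\cF)=0.
\end{equation}
For the last six sheaves in \eqref{eq:generators}, the complex $i^!\cF$ has cohomology only in degrees $0$ and $1$, so \eqref{eq:last} holds.

For $\cF=(-a_j;-L_j)$, condition \eqref{eq:last} says that $\Ext^{\geq1}(J_3,\cF)=0$ and that $\Ext^{\geq2}(J_i,\cF)=0$ for $i=1,2,4$. The first holds because $J_3^{-1}\otimes\cF=(3-a_j;u_1+h-L_j)$ and \eqref{eq:second} is strong. For the second, write $(J_i^0)^{-1}\otimes\cF=(a;D)$. Then $a\geq-1$ and $D\cdot u_1=1-L_j\cdot u_1\geq0$. Hence $H^2(\Sigma,D)=0$, and $H^{\geq2}(Y_0,(a;D))=0$. This settles $i=1$. For $i=2,4$ we must twist by $I_\Gamma$. Here $D\cdot\Gamma_1=1-L_j\cdot\Gamma_1\geq-1$, so $H^1(\Gamma_1,D|_{\Gamma_1})=0$ and the vanishing persists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourfold}]
The ideal $I_\Gamma$ is a quotient of $(-1;0)\oplus(0;-\Gamma_1)$, so $\omega_Y^{-1}$ is a quotient of $(1;-K)\oplus(2;u_1+h)$. Thus $\omega_Y^{-1}$ is globally generated, and it is big because it contains $(1;-K)$. For $R=H^0(\cO_X)$, the morphism $X\to\Spec R$ is therefore projective and birational. As $X$ is a smooth toric fourfold with trivial canonical bundle, $\Spec R$ is a Gorenstein toric variety and this morphism is a crepant resolution.

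The bundle $\rho^*E$ is a generator because $\rho$ is affine, so it is tilting by Proposition~\ref{prop:canonical}. The algebra $\Lambda=\End(\rho^*E)$ has finite global dimension because $X$ is smooth. By Grothendieck duality and $\omega_X\cong\cO_X$, it is a maximal Cohen--Macaulay $R$-module, and so is its summand $H^0(\rho^*E)$. The map $\Lambda\to\End_R(H^0(\rho^*E))$ is a map of reflexive modules which is an isomorphism in codimension one. It is therefore an isomorphism, and $\Lambda$ is an NCCR.

The algebra $\Lambda=\bigoplus_{m\geq0}\Hom(E,E\otimes\omega_Y^{-m})$ is graded, with $A$ in degree zero. So the module $Q$ from the proof of Theorem~\ref{thm:threefold} is a $0$-generated $\Lambda$-module of dimension vector $\vv$. If it were the fibre of $\rho^*E$ at a point $x\in X$, then as an $A$-module it would be the fibre of $E$ at $\rho(x)$, which is false. By Proposition~\ref{prop:low}(i), the space $\cM(\rho^*E)$ is disconnected.
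\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The positive statements are Proposition~\ref{prop:low}(ii). For the negative ones, note that the $\rho^*E_i$ form a basis of $K(X)$. In higher dimensions, take $Y\times\PP^m$ with the bundle $E\boxtimes\bigoplus_{0\leq k\leq m}\cO(k)$, and $X\times\mathbb{A}^m$ with the bundle $\rho^*E\boxtimes\cO$. In each case, tensor $Q$ with a fibre of the bundle on the second factor. The result is $0$-generated and has the required dimension vector. It is not a fibre of the product bundle, because its restriction to the summand $E\boxtimes\cO$ or $\rho^*E\boxtimes\cO$ is $Q$.
\end{proof}

\appendix
\section{Connectedness in low dimensions}
We record two known arguments in the form used above. The first is that of \cite[Theorem~2.4]{BP}, which is stated there for a narrower class of tilting bundles. The second is that of \cite[Section~8]{BKR}, as simplified in \cite[Proposition~A.3]{CIK}.

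\begin{proposition}\label{prop:low}
Let $E$ be a framed tilting bundle on a smooth variety $Y$ of dimension $d$ that is projective over an affine variety.
\begin{enumerate}
\item[(i)] The morphism $f$ is an isomorphism onto a connected component of $\cM(E)$.
\item[(ii)] Suppose that the $E_i$ generate $K(Y)$. If $d\leq2$, or if $d=3$ and $Y$ is not proper, then $f$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
The morphism $f$ is proper, and it is injective on closed points because $\Phi$ is an equivalence. The tangent space to $\cM(E)$ at $f(y)$ is $\Ext^1_A(\Phi(\cO_y),\Phi(\cO_y))$, which has dimension $d$. So $\cM(E)$ is smooth of dimension $d$ along the closed irreducible subset $f(Y)$, which is therefore a connected component. In characteristic zero, a bijective morphism between smooth varieties is an isomorphism. This proves (i).

For (ii), suppose that $\Phi(\cF)$ is a point of $\cM(E)$ outside $f(Y)$. Then $\cF$ has proper support, since $\Phi(\cF)$ is finite-dimensional. Any nonzero map between $0$-generated modules of dimension vector $\vv$ is an isomorphism. So $\Ext^{\leq0}(\cF,\cO_y)=\Ext^{\leq0}(\cO_y,\cF)=0$ for all $y$. By Serre duality, $\cF$ is locally a complex of free sheaves in degrees $1-d,\dots,-1$. If $d=3$, then its cohomology in degree $-2$ is both torsion and torsion-free, and hence zero. In all cases $\cF[-1]$ is a sheaf, so $\chi(\cF\otimes L)\leq0$ for a sufficiently ample line bundle $L$. However, $\chi(\cF\otimes E_i)=\rk E_i$ for all $i$, and the $E_i$ generate $K(Y)$. This gives $\chi(\cF\otimes L)=1$, a contradiction.
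\end{proof}

\end{document}
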